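\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\gf}{\mathbf{k}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Vanishing of Kontsevich's dual construction in the top homology of the moduli space of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Kontsevich's dual construction attaches homology classes on the open moduli space $\M_{g,n}$ to a finite-dimensional contractible differential graded Frobenius algebra whose loop contractions vanish. We prove that for $g\geq 1$ and $n\geq 2$ these classes are always zero in the virtual cohomological dimension $4g-4+n$. The proof reduces the algebra modulo a prime $p$ and compares a surface with its cyclic covers of degree $p$. As a consequence, the construction does not span the homology of the moduli space. In genus one, for an even inner product, it produces none of the classes that correspond to modular forms.
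\end{abstract}
\maketitle

\section{Introduction}

In this paper we study which homology classes on the moduli space of Riemann surfaces can be obtained from a contractible differential graded Frobenius algebra. The construction is due to Kontsevich \cite{kon}, who suggested pairing it with his construction of classes from $A_\infty$-algebras in order to prove that both are nontrivial. Chuang-Lazarev \cite{cl} and Barannikov \cite{bar} observed that a general algebra only yields classes on a compactification. One obtains homology classes on the open moduli space $\M_{g,n}$, as Kontsevich intended, when the tensors attached to contracted loops vanish. We call such algebras \emph{traceless}. They include all nilpotent algebras.

Hamilton \cite{ham} recast the construction in the Batalin-Vilkovisky formalism, expressed the pairing as a functional integral, and evaluated this integral to show that classes on the compactification can be nontrivial. Barannikov \cite{bar} identified the classes of odd matrix algebras with products of $\psi$-classes. These examples are tautological. Since the construction is carried out directly in the ribbon graph complex, one might hope that other algebras would reach the unstable homology of $\M_{g,n}$.

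We show that this hope fails completely in the highest degree in which there can be any homology. By Harer \cite{har}, this degree is $4g-4+n$. Our main result, Theorem \ref{thm_main}, states that \emph{for $g\geq 1$ and $n\geq 2$, the class of every finite-dimensional traceless contractible algebra is zero in $H_{4g-4+n}(\M_{g,n})$}. The inner product may have either parity. We also allow algebras with several objects, so that the result concerns the whole homology group, and not only its symmetric or alternating part. In genus one this group contains the classes of all cusp forms of level one and weight $n+1$, and the theorem shows that for an even inner product the construction is zero in every degree.

The proof begins with a congruence. The weight of a graph is a finite state sum, so modulo a prime $p$ the weight of a cyclic cover of degree $p$ is the $p$th power of the weight of the base. Congruences of this kind are familiar from periodic links \cite{mur}, and a similar use of $p$th tensor powers occurs in Kaledin's work \cite{kal}. The localization theorem of Smith and Borel \cite{bor} turns the congruence into a relation between homology classes, provided that the cohomology class on which we evaluate can be extended to the moduli space of the cover. As in Farrell's theory \cite{far}, this becomes possible at the virtual cohomological dimension. The point is that the number $4g-4+n$ is multiplied by exactly $p$ in an unramified cover. Finally, we use the description of the top cohomology of configuration spaces from \cite{mor}, \cite{bmw} and \cite{ls} to show that the value on the extended class is divisible by $p$.

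This falls short of determining the whole range of Kontsevich's constructions. Apart from the genus one statement above, we do not decide which classes occur in the degrees strictly between $0$ and $4g-4+n$. We prove nothing about algebras that are not traceless, or about the construction from $A_\infty$-algebras.

The paper is arranged as follows. Section \ref{sec_dual} recalls the dual construction, in the form of a cycle on the spine of Teichm\"uller space. Section \ref{sec_cover} proves the congruence and a fixed point formula. Section \ref{sec_top} describes the top-dimensional cohomology classes on which the cycle will be evaluated. Section \ref{sec_main} contains the proof of the main theorem, and Section \ref{sec_examples} discusses examples.

\subsection{Notation and conventions}

The ground field $\gf$ is any field of characteristic zero. Vector spaces are $\ZZ/2\ZZ$-graded, the Koszul sign rule is in force, and $\Pi$ denotes parity reversion. Algebras need not have a unit.

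The letter $S$ denotes a closed connected oriented surface of genus $g\geq 1$, and $P\subset S$ a nonempty finite set. We write $\T(S,P)$ for Teichm\"uller space and $\Mod(S,P)$ for the mapping class group, whose elements may permute $P$. We put
\[ v(S,P):=4g-4+|P|. \]
The space of injective maps from a finite set $M$ to a space $U$ is denoted by $\Conf_M(U)$.

\section{The dual construction} \label{sec_dual}

In this section we recall how an algebra gives rise to homology classes on the moduli space. It will be important to work upstairs in Teichm\"uller space, where no division by the orders of automorphism groups is needed.

\subsection{The spine}

Consider the isotopy classes of graphs $G\subset S\setminus P$ whose vertices are at least trivalent and whose complementary regions are discs, each containing one point of $P$. They index the cells $e_G$ of a locally finite complex $Y(S,P)$, called the \emph{spine}. This complex is dual to the decomposition of $\T(S,P)\times\mathbb{R}_+^P$ into cones of metric ribbon graphs. The cell $e_G$ is a product of associahedra, with one factor of dimension $r-3$ for each vertex of valency $r$. The cells having $e_G$ as a facet are obtained by contracting an edge of $G$ that is not a loop.

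The following theorem is due to Harer \cite{har}. The assertion about finite subgroups also uses \cite{ker}.

\begin{theorem} \label{thm_harer}
The group $\Mod(S,P)$ acts properly and cocompactly on $Y(S,P)$.
\begin{enumerate}
\item The complex $Y(S,P)$ is equivariantly homotopy equivalent to $\T(S,P)$. The fixed set of every finite subgroup is contractible, so $Y(S,P)$ is a classifying space for proper actions.
\item The compactly supported cohomology $H^\bullet_c(Y(S,P);\ZZ)$ is concentrated in degree $v(S,P)$, where it is a free abelian group $\St(S,P)$, the Steinberg module.
\end{enumerate}
\end{theorem}

The locally finite $\gf$-valued chains on $Y(S,P)$ that are invariant under the pure mapping class group form a complex which computes $H_\bullet(\M_{g,n};\gf)$, where $n=|P|$.

\begin{lemma} \label{lem_detect}
An invariant cycle of dimension $v=v(S,P)$ that pairs trivially with $\St(S,P)$ is zero in $H_v(\M_{g,n};\gf)$.
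\end{lemma}

\begin{proof}
The compactly supported cochains $C^\bullet_c(Y(S,P);\gf)$ form a bounded complex of projective modules over the group algebra of the pure mapping class group. This complex is exact above degree $v$, so the image of $C^v_c$ is a direct summand of $C^{v+1}_c$. An invariant functional on $C^v_c$ that kills the cocycles is therefore the composite of the differential with an invariant functional on $C^{v+1}_c$.
\end{proof}

\subsection{Frobenius algebras}

\begin{defi}
A \emph{differential graded Frobenius algebra} is a finite-dimensional associative algebra $A$ with a nondegenerate graded symmetric form $\langle-,-\rangle$, either even or odd, and an odd derivation $d$ of square zero, such that
\[ \langle ab,c\rangle=\langle a,bc\rangle \quad\text{and}\quad \langle da,b\rangle+(-1)^{|a|}\langle a,db\rangle=0. \]
It is \emph{coloured} by a finite set $I$ if it is given as a direct sum of subcomplexes $A_{ij}$, for $i,j\in I$, such that $A_{ij}A_{kl}\subset\delta_{jk}A_{il}$ and $A_{ij}$ pairs nontrivially only with $A_{ji}$.
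\end{defi}

The case of one colour is the one considered in \cite{kon}, \cite{cl} and \cite{ham}. If $A$ is contractible, we choose an odd operator $s$ preserving each $A_{ij}$ such that
\[ ds+sd=1 \quad\text{and}\quad \langle sa,b\rangle=(-1)^{|a|}\langle a,sb\rangle. \]
Let $K_{ij}\in A_{ij}\otimes A_{ji}$ be the inverse of the form. Define the propagator and the vertex tensors by
\[ R_{ij}:=(1\otimes s)K_{ij}, \qquad t_r(a_1,\ldots,a_r):=\langle a_1\cdots a_{r-1},a_r\rangle. \]

\begin{defi}
The algebra $A$ is \emph{traceless} if, for all $r\geq 3$ and all $i,j\in I$, the contraction of any two arguments of $t_r$ with $K_{ij}$ is zero.
\end{defi}

For one colour, this is the condition under which Chuang-Lazarev \cite{cl} obtain a cocycle on the ordinary ribbon graph complex.

Fix a colouring $P\to I$. It colours the two sides of each edge of a graph $G$. Place $t_r$ at each vertex of valency $r$, place $R_{ij}$ on each edge whose sides have colours $i$ and $j$, and contract. The result is a scalar $Z(G)$, whose sign is fixed by an orientation of $e_G$ in the following standard way.

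If the form is odd, we regard all tensors as tensors on $\Pi A$, as in \cite{bar}. The propagator is then even and symmetric. The tensor $t_r$ has parity $r+1$ and is multiplied by $(-1)^{r+1}$ under rotation, and the same is true of the orientation of the associahedron of dimension $r-3$.

If the form is even, then $t_r$ is even and cyclic while the propagator is odd and symmetric. Hence the sign depends on an ordering of the edges. Choose an orientation of $\T(S,P)\times\mathbb{R}_+^P$. It orders the edges of each trivalent graph up to an even permutation, and a flip changes this ordering by an odd permutation. A trivalent expansion $G'$ of $G$ is a vertex of $e_G$, and the edges of $G'$ that are not in $G$ index the facets through this vertex. In this way an ordering of the edges of $G$ corresponds to an orientation of $e_G$.

In either case we obtain locally finite chains
\[ Z_k:=\sum_{\dim e_G=k} Z(G)\,e_G. \]
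A mapping class that preserves the colouring fixes $Z_k$ if the form is odd. If the form is even, it multiplies $Z_k$ by the sign of the induced permutation of $P$.

\begin{prop}[\cite{kon}, \cite{cl}]
If $A$ is traceless and contractible, then each $Z_k$ is a cycle.
\end{prop}

\begin{proof}
The vertex tensors are $d$-closed and $dR_{ij}=\pm K_{ij}$. Replace the propagator on one edge of $G$ by $K_{ij}$, contract, and take the signed sum over all the edges. The result is therefore zero. The loops contribute nothing because $A$ is traceless. Any other edge contributes the weight of the graph in which it has been contracted. What remains is the coefficient of $e_G$ in the boundary.
\end{proof}

We denote the class of $Z_k$ by $Q_{A,k}\in H_k(\M_{g,n};\gf)$. When $Z_k$ is paired with a cohomology class we drop the subscript $k$.

\section{Cyclic covers} \label{sec_cover}

In this section we compare the cycles on a surface and on a cyclic cover of it. Choose a homogeneous basis of $A$ adapted to the colouring. Let $O\subset\gf$ be a finitely generated subring containing the coefficients of the product, the form and the propagator. All the weights $Z(G)$, on all surfaces, lie in $O$.

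Let $p\equiv 1 \bmod 4$ be a prime and let $O\to F$ be a homomorphism to a field of characteristic $p$. Write $C$ for the cyclic group of order $p$ and $\sigma$ for its generator.

\subsection{The congruence}

Let $\wt S\to S$ be a connected unramified cover with group $C$. Let $\wt P$ be the preimage of $P$, with the colouring pulled back from $P$. Then
\begin{equation} \label{eqn_vcd}
v(\wt S,\wt P)=p\cdot v(S,P).
\end{equation}
The preimage $\wt G$ of a graph $G$ has $p$ vertices over each vertex of $G$. Hence $e_{\wt G}\cong(e_G)^p$, with $\sigma$ permuting the factors cyclically. We give this cell the product orientation.

Every $\sigma$-invariant cell is of this form. Indeed, the dual system of arcs is represented by geodesics for a $\sigma$-invariant hyperbolic metric on $\wt S\setminus\wt P$. The group $C$ permutes these arcs and the complementary polygons freely, so they descend to $S$. Thus
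\[ Y(\wt S,\wt P)^C=Y(S,P). \]

\begin{lemma} \label{lem_frob}
There is a sign $\eta$, independent of $G$, such that $Z(\wt G)=\eta\,Z(G)^p$ in $F$.
\end{lemma}

\begin{proof}
Expand $Z(\wt G)$ as a sum over the labelings of the half-edges by basis vectors. Since $\sigma$ permutes the vertex tensors and the propagators in cycles of odd length, labelings in the same orbit contribute equally. In $F$ only the invariant labelings survive, and these are pulled back from $G$.

Up to sign, the term of such a labeling is the $p$th power of the corresponding term of $Z(G)$. To compare the signs, list the vertices, edges and half-edges of $\wt G$ in blocks, each consisting of the $p$ lifts of one object. As $p$ is odd, interchanging two blocks gives the same sign as interchanging the two objects, and rotating a block gives no sign. Regrouping $(x\otimes y)^{\otimes p}$ as $x^{\otimes p}\otimes y^{\otimes p}$ gives no sign either, because $p(p-1)/2$ is even. So the signs agree. The $p$th power map on $F$ is additive, and the lemma follows for an odd form, with $\eta=1$.

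For an even form we must also compare the orderings of edges given by the chosen orientations. For trivalent $G$, the ordering for $\wt G$ differs by some sign from the ordering in blocks induced from $G$. A flip of $G$ lifts to $p$ flips of $\wt G$, so it does not change this sign. Any two trivalent graphs are related by flips, so the sign is a constant $\eta$. The case of a general graph follows by choosing a trivalent expansion.
\end{proof}

\subsection{A fixed point formula}

Let $X$ be a locally finite cell complex of finite dimension on which $C$ acts by permuting the cells. Put
\[ H^\bullet_{C,c}(X):=H^\bullet\big(C;C^\bullet_c(X;F)\big), \]
and let $u\in H^2(C;\mathbb{F}_p)$ be a generator. The localization theorem \cite{bor} says that the restriction map
\[ H^\bullet_{C,c}(X)\to H^\bullet_c(X^C;F)\otimes H^\bullet(C;F) \]
is an isomorphism in all sufficiently high degrees. It holds with compact supports because, after subdivision, $C^\bullet_c(X,X^C;F)$ is a bounded complex of free $F[C]$-modules.

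Suppose that every invariant open cell of $X$ has the form $e^p$, with $\sigma$ permuting the factors cyclically. Then $X^C$ is a complex whose cells are the diagonals $e\subset e^p$. For a chain $W$ on $X$, let $W^C$ be the chain on $X^C$ whose coefficient on $e$ is the coefficient of $W$ on $e^p$.

\begin{lemma} \label{lem_fixed}
Let $W$ be an invariant locally finite $F$-valued cycle of dimension $pk$ such that $W^C$ is a cycle. Suppose that $\alpha\in H^{pk}_{C,c}(X)$ restricts to $a\cdot u^{(p-1)k/2}$, where $a\in H^k_c(X^C;F)$. Then
\[ \langle\alpha,W\rangle=\kappa\,\langle a,W^C\rangle \]
for some $\kappa\in\mathbb{F}_p^\times$. On the left, $\alpha$ stands for its underlying nonequivariant class.
\end{lemma}

\begin{proof}
We may replace $X$ by its $pk$-skeleton. Let $X'$ be the $(pk-1)$-skeleton. Its fixed set has dimension less than $k$, so $a$ vanishes there. By localization, $u^N\alpha$ vanishes on $X'$ for some $N\geq 1$. It is therefore the image of a class $\beta\in H^{pk+2N}_{C,c}(X\setminus X')$.

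This last group is a direct sum over the orbits of open cells, and the free orbits contribute nothing because $N\geq 1$. On an invariant cell $e^p$, the class $\beta$ is $b_eu^N$ times the Thom class, for some $b_e\in F$. Evaluation on $W$ is an equivariant map of complexes, so it induces an $H^\bullet(C;F)$-linear map from $H^\bullet_{C,c}(X)$ to $H^{\bullet-pk}(C;F)$. Applying this map to $u^N\alpha$ gives
\[ \langle\alpha,W\rangle=\sum_e b_e\,W(e^p). \]

The Thom class of $e^p$ restricts to the Thom class of the diagonal $e$ multiplied by the Euler class of $k$ copies of the reduced regular representation. This Euler class is $\kappa^{-1}u^{(p-1)k/2}$ for some $\kappa\in\mathbb{F}_p^\times$. Hence $a$ is represented by the cochain $e\mapsto\kappa^{-1}b_e$, and the formula follows.
\end{proof}

\section{Top-dimensional cohomology} \label{sec_top}

In this section we describe a family of compactly supported classes that suffices to detect $Q_{A,v(S,P)}$. Write $P=P_0\sqcup M$, where $P_0$ is nonempty. Each class will be the product of an element of $\St(S,P_0)$ and a class on the configuration space of the remaining points. For the behaviour of the Steinberg module under the addition of punctures, compare \cite{bbp}.

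\subsection{Configuration spaces}

By Poincar\'e-Lefschetz duality,
\[ H(M):=H^{|M|}(\Conf_M(S\setminus P_0);\ZZ)\cong H_{|M|}(S^M,D;\ZZ), \]
where $D$ consists of the tuples having two equal coordinates or a coordinate in $P_0$. The cross product gives a graded commutative multiplication $H(M)\otimes H(M')\to H(M\sqcup M')$.

Let $\gamma$ be a path in $S$ with endpoints in $P_0$, and let $w$ be a list of $l$ distinct labels. The simplex
\[ (0\leq x_1\leq\cdots\leq x_l\leq 1)\longmapsto(\gamma(x_1),\ldots,\gamma(x_l))\in S^w \]
has its boundary in $D$, and so defines a class $\gamma[w]\in H(w)$; see \cite{mor}, \cite{bmw} and \cite{ls}. For the empty list we set $\gamma[\varnothing]=1$. The class depends only on the homotopy class of $\gamma$ in $S$ relative to its endpoints. It is zero if $\gamma$ is constant and $l>0$. Subdividing simplices gives
\begin{equation} \label{eqn_chen}
(\gamma\delta)[w]=\sum_{w=w'w''}\gamma[w']\,\delta[w''].
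\end{equation}

\begin{lemma} \label{lem_span}
Choose a cell structure on $S$ with vertex set $P_0$ and a single two-cell. Then $H(M)$ is spanned by the monomials $\prod_\gamma\gamma[w_\gamma]$, where $\gamma$ runs over the edges and the lists $w_\gamma$ partition $M$.
\end{lemma}

\begin{proof}
Stratify the configuration space by the number $j$ of points that lie in the open two-cell. Each stratum is a disjoint union of products of an open cell of dimension $|M|-j$ with the configuration space of $j$ points in the plane. For $j\geq 1$ the latter space has no cohomology above degree $j-1$, so the stratum has no Borel-Moore homology in degrees at most $|M|$. Hence $H(M)$ is a quotient of the top Borel-Moore homology of the closed stratum $j=0$. The cells of this stratum are the monomials.
\end{proof}

\begin{defi}
Let $J_l(M)\subset H(M)$ be the span of the products $\gamma[w]\cdot\mu$ in which $\gamma$ is a \emph{closed} path, $1\leq|w|\leq l$ and $\mu\in H(M\setminus w)$. In particular, $J_0(M)=0$.
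\end{defi}

\begin{lemma} \label{lem_homology}
Let $|w|=l\geq 1$ and let $\gamma$ be a closed path. Modulo $J_{l-1}(w)$, the class $\gamma[w]$ depends only on the class of $\gamma$ in $H_1(S;\ZZ)$, and it does so additively.
\end{lemma}

\begin{proof}
For loops at a fixed point of $P_0$, Equation \eqref{eqn_chen} shows that $\gamma\mapsto\gamma[w]$ is a homomorphism modulo $J_{l-1}(w)$. To change the base point along a path $\delta$, we expand
\[ (\delta\gamma\delta^{-1})[w]=\sum_{w=w_1w_2w_3}\delta[w_1]\,\gamma[w_2]\,\delta^{-1}[w_3]. \]
The terms with $w_2$ empty add up to $(\delta\delta^{-1})[w]=0$. The term with $w_2=w$ is $\gamma[w]$. All the other terms lie in $J_{l-1}(w)$.
\end{proof}

\subsection{Product classes} \label{sec_product}

By the Birman exact sequence, the pure braid group $B:=\pi_1\Conf_M(S\setminus P_0)$ is a subgroup of $\Mod(S,P)$. It is torsion-free, so it acts freely on the spine. The cycles $Z_k$ descend to
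\[ X:=Y(S,P)/B. \]
We will use two maps,
\[ f:X\to Y(S,P_0) \qquad\text{and}\qquad h:X\to\Conf_M(S\setminus P_0). \]

Let $\Gamma\subset\Mod(S,P)$ be the subgroup preserving $P_0$. By Theorem \ref{thm_harer} there is a map $Y(S,P)\to Y(S,P_0)$ that is equivariant for the forgetful homomorphism $\Gamma\to\Mod(S,P_0)$, and it is unique up to equivariant homotopy. It induces $f$. The map $f$ is proper, because $\Gamma/B$ acts properly and cocompactly on its source and target.

The space $\T(S,P)/B$ is the bundle of configuration spaces of the universal curve over the contractible space $\T(S,P_0)$. Choose a smooth trivialization of this curve that is compatible with the marking and with the sections $P_0$. The map $h$ is the composite of $X\to\T(S,P)/B$ with the projection to the fibre. It is a homotopy equivalence, and its homotopy class is independent of the trivialization.

The permutations of $M$ act on $X$ through the full braid group. The map $f$ is invariant under this action, and $h$ is equivariant.

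\begin{defi}
For $z\in\St(S,P_0)$ and $\lambda\in H(M)$, put
\[ z\times\lambda:=f^*z\cup h^*\lambda\in H_c^{v(S,P)}(X;\ZZ). \]
\end{defi}

\begin{lemma} \label{lem_products}
If $\langle z\times\lambda,Z\rangle=0$ for all $z$ and $\lambda$, then $Q_{A,v(S,P)}=0$.
\end{lemma}

\begin{proof}
Up to proper homotopy, $f$ is a fibration whose fibre is a finite complex equivalent to the configuration space, and $h$ restricts to a homotopy equivalence on this fibre. By the Leray-Hirsch theorem with compact supports and Theorem \ref{thm_harer}, the classes $z\times\lambda$ span $H_c^{v(S,P)}(X;\gf)$. A compactly supported class on $Y(S,P)$ takes the same value on $Z$ as its pushforward to $X$. Hence $Z$ pairs trivially with $\St(S,P)$, and Lemma \ref{lem_detect} applies.
\end{proof}

\section{The vanishing theorem} \label{sec_main}

In this section we lift the classes $z\times\lambda$ to a cyclic cover, and then show that the values of the lifted classes are divisible by $p$.

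\subsection{Lifting the product classes}

We keep the notation of Section \ref{sec_cover}. Write $\wt P=\wt P_0\sqcup\wt M$, and identify $\wt M$ with $M\times\ZZ/p\ZZ$ in such a way that $\sigma(m,j)=(m,j+1)$.

Let $\lambda=\prod_a\gamma_a[w_a]\in H(M)$, where the interiors of the paths $\gamma_a$ are pairwise disjoint, smoothly embedded arcs in $S\setminus P_0$. Choose a lift $\wt\gamma_a$ of each path, and define a class for the surface $(\wt S,\wt P_0)$ by
\begin{equation} \label{eqn_lift}
\wt\lambda:=\prod_{j\in\ZZ/p\ZZ}\ \prod_a\,(\sigma^j\wt\gamma_a)[w_a\times\{j\}]\in H(\wt M).
\end{equation}

\begin{prop} \label{prop_lift}
For every $z\in\St(S,P_0)$ there are $\wt z\in\St(\wt S,\wt P_0)$ and $\kappa\in\mathbb{F}_p^\times$ such that
\[ \langle\wt z\times\wt\lambda,Z\rangle=\kappa\,\langle z\times\lambda,Z\rangle^p \quad\text{in } F. \]
\end{prop}

\begin{proof}
Let $\wt X$, $\wt f$ and $\wt h$ be the objects of Section \ref{sec_product} for the cover, and put $N:=\Conf_{\wt M}(\wt S\setminus\wt P_0)$. The group $C$ acts on $N$ by moving the points and permuting the labels at the same time.

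We begin with the fixed sets. We may take the trivialization that defines $\wt h$ to be $C$-equivariant. To do so, use parallel transport for an invariant connection tangent to the sections, along the Weil-Petersson geodesics from a fixed point of $\sigma$. Then $\wt h$ is a $C$-homotopy equivalence. Over $\T(\wt S,\wt P_0)^C=\T(S,P_0)$ this trivialization descends to one for $S$, which we use to define $h$.

A point of $N^C$ is a configuration in $S\setminus P_0$ together with a lift of each of its points. Thus
\[ q:N^C\to\Conf_M(S\setminus P_0) \]
is a finite covering. The space $N^C$ is connected, being the complement of submanifolds of codimension two in $(\wt S\setminus\wt P_0)^M$. It follows that $\wt X^C$ is connected. It is therefore the image of $Y(\wt S,\wt P)^C=Y(S,P)$, and it is the finite covering of $X$ that corresponds to $q$. In particular, the invariant cells of $\wt X$ have the form required in Lemma \ref{lem_fixed}. The restriction of $\wt f$ to $\wt X^C$ comes from a map $Y(S,P)\to Y(S,P_0)$ that is equivariant for a subgroup of finite index in $\Gamma$. By uniqueness, it is properly homotopic to the composite of the covering with $f$.

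Next we extend $z$. Put $v_0:=v(S,P_0)$ and take coefficients in $\mathbb{F}_p$. By Theorem \ref{thm_harer} and Equation \eqref{eqn_vcd},
\[ H^{pv_0+i}_{C,c}\big(Y(\wt S,\wt P_0)\big)=H^i\big(C;\St(\wt S,\wt P_0)\otimes\mathbb{F}_p\big). \]
For large $r$, localization provides a class of degree $pv_0+2r$ that restricts to $z\cdot u^{(p-1)v_0/2+r}$. For any module over a cyclic group, multiplication by $u^r$ maps $H^0$ onto $H^{2r}$. So this class has the form $u^r\beta$, where $\beta$ has degree $pv_0$. Multiplication by $u$ is injective on the equivariant cohomology of the fixed set, and hence $\beta$ restricts to $z\cdot u^{(p-1)v_0/2}$. Let $\wt z\in\St(\wt S,\wt P_0)$ be an integral lift of the nonequivariant class underlying $\beta$.

Now we extend $\lambda$. The class $\wt\lambda$ is dual to a closed $C$-invariant submanifold $L\subset N$, which is a product of open simplices. Its fixed set $L^C$ is contractible, and $q$ maps it homeomorphically onto the cell representing $\lambda$. Along $L^C$ the normal bundle of $L$ is a sum of $|M|$ copies of the regular representation. The equivariant class $[L]$ dual to $L$ therefore restricts on $N^C$ to a nonzero multiple of $[L^C]\cdot u^{(p-1)|M|/2}$.

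Put $k:=v_0+|M|=v(S,P)$. The class
\[ \alpha:=\wt f^*\beta\cup\wt h^*[L]\in H^{pk}_{C,c}(\wt X) \]
has underlying class $\wt z\times\wt\lambda$. It restricts to a nonzero multiple of $a\cdot u^{(p-1)k/2}$, where $a:=\wt f^*z\cup\wt h^*[L^C]$. By the projection formula, the transfer of $a$ along $\wt X^C\to X$ is $\pm z\times\lambda$.

Let $W$ be the cycle $Z_{pk}$ on $\wt X$, reduced to $F$. By Lemma \ref{lem_frob}, the chain $W^C$ is the pullback of the cycle $\eta\sum_G Z(G)^pe_G$ on $X$. As $z\times\lambda$ is represented by an integral cochain,
\[ \langle a,W^C\rangle=\pm\langle z\times\lambda,Z\rangle^p. \]
Lemma \ref{lem_fixed} now gives the result.
\end{proof}

\subsection{The main theorem}

\begin{theorem} \label{thm_main}
Let $A$ be a finite-dimensional traceless contractible differential graded Frobenius algebra over $\gf$, with an inner product of either parity and any finite set of colours. Then for all $g\geq 1$ and $n\geq 2$, and every colouring of the marked points,
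\[ Q_{A,\,4g-4+n}=0\quad\text{in } H_{4g-4+n}(\M_{g,n};\gf). \]
\end{theorem}

\begin{proof}
We prove the following statement by induction on $l$, simultaneously for all $S$, $P_0$ and $M$ and all colourings:
\begin{equation} \label{eqn_claim}
\langle z\times\lambda,Z\rangle=0\quad\text{for all } z\in\St(S,P_0)\text{ and }\lambda\in J_l(M).
\end{equation}
There is nothing to prove for $l=0$. Suppose that it holds for $l-1$.

Choose a cell structure as in Lemma \ref{lem_span} whose edges form a tree together with $2g$ loops at one vertex. These loops are nonseparating and generate $H_1(S;\ZZ)$. By Lemmas \ref{lem_span} and \ref{lem_homology} and the inductive hypothesis, it suffices to treat
\[ \lambda=c[w]\cdot\mu, \]
where $c$ is one of the loops, $|w|=l$, and $\mu$ is a monomial in the edges. We replace $c$ by a parallel copy whose interior is disjoint from all the edges, so that Proposition \ref{prop_lift} applies to $\lambda$.

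Suppose that $x:=\langle z\times\lambda,Z\rangle$ is nonzero, and enlarge the ring $O$ so that it contains $x^{-1}$. A finitely generated domain of characteristic zero has residue fields of all but finitely many prime characteristics. We may therefore choose a homomorphism $O\to F$, where $F$ has characteristic $p\equiv 1\bmod 4$. The image of $x$ in $F$ is nonzero.

Let $\wt S\to S$ be the cover defined by the intersection number with $c$ modulo $p$. It is connected because $c$ is nonseparating. The loop $c$ lifts to $p$ closed loops $c_j=\sigma^jc_0$. These are all homologous in $\wt S$, since two consecutive ones bound a copy of $S$ cut along $c$. The class \eqref{eqn_lift} has the form
\[ \wt\lambda=\pm\prod_j c_j[w\times\{j\}]\cdot\wt\mu. \]
By Lemma \ref{lem_homology} on $\wt S$, it is congruent modulo $J_{l-1}(\wt M)$ to
\[ \lambda':=\pm\prod_j c_0[w\times\{j\}]\cdot\wt\mu. \]
Let $\wt z$ be given by Proposition \ref{prop_lift}. The inductive hypothesis, applied to $\wt S$, gives
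\begin{equation} \label{eqn_replace}
\langle\wt z\times\wt\lambda,Z\rangle=\langle\wt z\times\lambda',Z\rangle\quad\text{in } O.
\end{equation}

In $\lambda'$ there are $p$ lists of points moving along the same path $c_0$. Let $\tau$ be the permutation of $\wt M$ that sends $(m,j)$ to $(m,j+1)$ for $m$ in $w$ and fixes all the other labels. Subdivide the product of the $p$ simplices according to the order of the $pl$ points along $c_0$. The permutation $\tau$ preserves this product and its orientation, and it permutes the simplices of the subdivision freely. Hence
\[ \lambda'=\rho+\tau\rho+\cdots+\tau^{p-1}\rho, \]
where $\rho\in H(\wt M)$ is the integral class made up of those terms in which the first point on $c_0$ belongs to $w\times\{0\}$.

The permutation $\tau$ is even and preserves the colouring, so it fixes the cycle $Z$ on $\wt X$. It also leaves $\wt f$ invariant and commutes with $\wt h$. Consequently
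\[ \langle\wt z\times\lambda',Z\rangle=p\,\langle\wt z\times\rho,Z\rangle\in pO. \]
By Equation \eqref{eqn_replace} and Proposition \ref{prop_lift}, this gives $x^p=0$ in $F$. This contradiction proves \eqref{eqn_claim}.

Finally, take $P_0$ to be a single point, so that $|M|=n-1\geq 1$. Every edge in Lemma \ref{lem_span} is then a closed path, and hence $H(M)=J_{n-1}(M)$. The theorem follows from \eqref{eqn_claim} and Lemma \ref{lem_products}.
\end{proof}

\begin{rem}
The proof uses the algebra in only two ways. The weights must be contractions of tensors on a finite-dimensional space, defined over a finitely generated ring, and they must give a cycle on \emph{every} surface. In particular the equation $d^2=0$ plays no role, so the theorem also holds for traceless algebras in Barannikov's version of the construction \cite{bar}.
\end{rem}

\section{Examples} \label{sec_examples}

In this section we check that traceless algebras do produce nonzero classes, and then describe some of the classes that Theorem \ref{thm_main} excludes.

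\subsection{Nilpotent algebras}

The contraction of two arguments of $t_r$ with $K_{ij}$ is a signed sum of the diagonal entries of an operator of the form $x\mapsto bxa$, $x\mapsto bx$ or $x\mapsto xa$. If $A$ is nilpotent, these operators are strictly triangular in a homogeneous basis adapted to the colouring and to the powers of $A$. Hence every nilpotent Frobenius algebra is traceless.

For instance, let $A$ have an odd basis element $a$ and an even basis element $a^2$, with $a^3=0$, $da=a^2$ and $\langle a,a^2\rangle=1$. The propagator is $\pm a\otimes a$, and $t_r=0$ for $r\geq 4$. All the trivalent graphs on a given surface have the same weight $\pm 1$, so $Q_{A,0}\neq 0$ for every $g$ and $n$.

\subsection{Modular forms}

Suppose that $A$ has one colour and an even inner product, which is the case treated in detail in \cite{ham}. Its classes are then alternating under permutations of the marked points.

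In genus one the alternating part of the cohomology is well known; compare \cite{cf}. The fibre of $\M_{1,n}\to\M_{1,1}$ over a curve $E$ is the complement of the diagonals in $E^n/E$. Each stratum of the diagonals is fixed pointwise by a transposition, and so does not affect the alternating part. The alternating part of $H^\bullet(E^n/E)$ is $\Sym^{n-1}H^1(E)$, in degree $n-1$. For $n\geq 2$, the alternating part of $H^\bullet(\M_{1,n};\mathbb{C})$ is therefore concentrated in degree $n$. By the Eichler-Shimura isomorphism it equals
\[ H^1\big(\mathrm{SL}_2(\ZZ);\Sym^{n-1}\mathbb{C}^2\big)\cong M_{n+1}\oplus\overline{S_{n+1}}, \]
where $M_{n+1}$ and $S_{n+1}$ are the spaces of modular forms and cusp forms of weight $n+1$. This is the degree to which Theorem \ref{thm_main} applies.

\begin{cor}
Let $A$ be a finite-dimensional traceless contractible differential graded Frobenius algebra with one colour and an even inner product. Then all its classes on $\M_{1,n}$ vanish for every $n\geq 2$, although the alternating homology of $\M_{1,n}$ is nonzero for every odd $n\geq 3$.
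\end{cor}

In particular, the classes in $H_{11}(\M_{1,11})$ that belong to the discriminant form $\Delta$ are not linear combinations of classes of such algebras. Parity does not account for this, since the relevant graphs have an even number $2n$ of edges.

\subsection{Genus two}

Bibby, Chan, Gadish and Yun \cite[Theorem 1.1 and Table 1]{bcgy} computed the top weight part of $H^{n+4}(\M_{2,n})$ for $n\leq 11$. It is nonzero for $4\leq n\leq 11$, and has dimension $850732$ for $n=11$. It contains the trivial representation of the symmetric group for $n=4$ and $n=8$, and the sign representation for $n=7$, $9$ and $11$. By Theorem \ref{thm_main}, every one of these cohomology classes pairs to zero with the class of every traceless contractible algebra. The case $n=4$ shows that the construction fails to span the symmetric homology of even degree for odd inner products too, which is the setting of \cite{kon}.

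\begin{thebibliography}{99}
\bibitem{bar} S. Barannikov, \emph{Supersymmetry and cohomology of graph complexes}, arXiv:1803.11549.
\bibitem{bmw} A. Bianchi, J. Miller, J. Wilson, \emph{Mapping class group actions on configuration spaces and the Johnson filtration}, arXiv:2104.09253.
\bibitem{bcgy} C. Bibby, M. Chan, N. Gadish, C. H. Yun, \emph{Homology representations of compactified configurations on graphs applied to $\M_{2,n}$}, arXiv:2109.03302.
\bibitem{bor} A. Borel, \emph{Seminar on transformation groups}, Ann. of Math. Studies 46, Princeton, 1960.
\bibitem{bbp} T. Brendle, N. Broaddus, A. Putman, \emph{The high-dimensional cohomology of the moduli space of curves with level structures II: punctures and boundary}, arXiv:2003.10913.
\bibitem{cl} J. Chuang, A. Lazarev, \emph{Dual Feynman transform for modular operads}, arXiv:0704.2561.
\bibitem{cf} C. Consani, C. Faber, \emph{On the cusp form motives in genus 1 and level 1}, in Moduli spaces and arithmetic geometry, Adv. Stud. Pure Math. 45, 2006.
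\bibitem{far} F. T. Farrell, \emph{An extension of Tate cohomology to a class of infinite groups}, J. Pure Appl. Algebra 10 (1977), 153--161.
\bibitem{ham} A. Hamilton, \emph{Classes on the moduli space of Riemann surfaces through a noncommutative Batalin-Vilkovisky formalism}, arXiv:1104.4372.
\bibitem{har} J. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986), 157--176.
\bibitem{kal} D. Kaledin, \emph{Non-commutative Hodge-to-de Rham degeneration via the method of Deligne-Illusie}, Pure Appl. Math. Q. 4 (2008), 785--875.
\bibitem{ker} S. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983), 235--265.
\bibitem{kon} M. Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol. II, Birkh\"auser, 1994, 97--121.
\bibitem{ls} E. Looijenga, A. Stavrou, \emph{The configuration functor of a punctured space}, arXiv:2507.14366.
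\bibitem{mor} T. Moriyama, \emph{The mapping class group action on the homology of the configuration spaces of surfaces}, J. Lond. Math. Soc. 76 (2007), 451--466.
\bibitem{mur} K. Murasugi, \emph{Jones polynomials of periodic links}, Pacific J. Math. 131 (1988), 319--329.
\end{thebibliography}

\end{document}
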